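\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Fock}{\mathcal{F}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\title[Khintchine inequalities, cliques and Chebyshev polynomials]{Khintchine inequalities, cliques and\\ Chebyshev polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Khintchine inequality of Santos, Tripathi and Youssef for $G$-independent semicircle variables, in a slightly stronger form. The proof starts from the definition of $G$-independence and consists of the Chebyshev recurrence and one induction. It needs no moment-cumulant formula, trace monoid or Fock space. The same recurrence also leads to their operator-valued inequality and to their description of the norm through a Cayley graph.
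\end{abstract}
\maketitle

\section{Introduction}

Khintchine's inequality \cite{Khintchine} bounds the $L_{2p}$ norm of a linear combination of independent signs by its $L_2$ norm, up to a factor of order $\sqrt p$. In free probability this factor stays bounded. A real linear combination of free semicircles is again semicircular, so the ratio of the two norms is $C_p^{1/2p}\le 2$, where
\[
C_p=\frac{1}{p+1}\binom{2p}{p}
\]
is the number of Dyck paths of length $2p$. Haagerup and Pisier \cite{HP} showed that the constant $2$ survives, for the operator norm, when the coefficients are operators.

The two regimes are joined by the notion of $G$-independence, due to M{\l}otkowski \cite{Mlot} and studied by Speicher and Wysocza\'nski \cite{SW}. Here the variables sit on the vertices of a graph $G$. Adjacent variables are classically independent, and non-adjacent ones are free. Caspers, Klisse and Larsen \cite{CKL} proved Khintchine inequalities for general graph products, and Collins and Miyagawa \cite{CM} bounded sums of $G$-independent semicircles in terms of the eigenvalues of $G$. Santos, Tripathi and Youssef \cite[Theorem 1.1]{STY} then controlled all even moments of such sums by the sizes of the cliques of $G$.

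Their proof has three stages. The moment-cumulant formula of \cite{SW} turns a moment into a sum over labelled pair partitions. A recursive bijection, which takes up most of the argument, turns these partitions into closed paths in the trace monoid of $G$. Finally, the paths are counted with the help of the Cartier--Foata normal form. None of these objects appears in the inequality itself, which suggests the following question.

\begin{question}\label{q}
Can the inequality be read off directly from the definition of $G$-independence?
\end{question}

We show that it can. All variables belong to a $C^*$-probability space $(\A,\tau)$ whose trace is faithful, and $\norm{u}_{2p}=\tau((uu^*)^p)^{1/2p}$. We write $c(i)$ for the largest size of a clique containing the vertex $i$, and $\omega(G)=\max_i c(i)$ for the clique number.

\begin{theorem}[Scalar Khintchine inequality]\label{thm:scalar}
Let $s_1,\ldots,s_L$ be $G$-independent semicircles, where $G$ is a graph on $[L]$. For all $\alpha_1,\ldots,\alpha_L\in\C$ and every integer $p\ge1$,
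\begin{equation}\label{eq:main}
\norm{\sum_{i=1}^L\alpha_is_i}_{2p}\le C_p^{\frac1{2p}}\left(\sum_{i=1}^L|\alpha_i|^2\min\{c(i),p\}\right)^{1/2}.
\end{equation}
\end{theorem}

This contains both assertions of \cite[Theorem 1.1]{STY}, because
\[
\sum_{i}|\alpha_i|^2\min\{c(i),p\}
\le\min\Big\{\sum_{i}|\alpha_i|^2c(i),\ p\sum_{i}|\alpha_i|^2\Big\}
\le\min\{\omega(G),p\}\sum_{i}|\alpha_i|^2 .
\]
The first inequality is strict if $c(i)<p<c(j)$ for two vertices with nonzero coefficients. Letting $p\to\infty$ gives $\norm{s_1+\cdots+s_L}\le2\sqrt{\omega(G)L}$. This is the Tur\'an-type bound of \cite[Corollary 1.2]{STY}, attained by complete multipartite graphs with equal parts.

The idea of the proof is as follows. The definition of $G$-independence says that reduced products of centered variables have trace zero, so we expand moments in such products, taking Chebyshev polynomials as the factors. Multiplying a product by $s_i$ raises its degree by one or lowers it by one, and the vertices $i$ that can lower it form a clique. With a suitable weight on products, raising and lowering each cost at most $1$. The moment is then at most the number of ways in which the degree can return to zero, which is $C_p$.

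The other available approach works in the Fock model $s_i=\ell_i+\ell_i^*$ of Bo\.zejko and Speicher \cite{BS}. It is used for operator norms in \cite{CM}, \cite[Section 5]{STY} and \cite{CC}. Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW} have recently sharpened the operator-valued bound of \cite{STY} in this model, and they estimate moments by projecting onto states with at most $p$ particles. These tools can also be combined to prove \eqref{eq:main}. One must then construct the model and prove that it has the joint distribution of $G$-independent semicircles (see \cite[Section 2.2]{CM} and its references) before applying an operator Cauchy--Schwarz inequality on each level. Our argument does without the model and its identification, and its estimate is the triangle inequality in $\C$.

Several ingredients are borrowed. The inequality $\sum_{i\in K}1/c(i)\le1$ for a clique $K$, and its use on the down steps of a Dyck path, come from \cite[Proposition 4.1]{STY}. Products of Chebyshev polynomials are the familiar Wick basis for free semicircles; see Parraud \cite{Parraud} for a recent application to Haagerup's inequality. The weight is in the spirit of the Schur test, known for Cayley graphs as Gabber's lemma and applied to reflection groups in \cite{Cz}. What we add is the observation that the weighted estimate can be run directly on these products. One never needs to know that they are orthogonal or linearly independent, or even when two of them are equal.

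For completeness, we also derive the other two theorems of \cite{STY} from the same recurrence. The trace monoid and its Cayley graph are defined in Section~\ref{sec:operator}.

\begin{theorem}[Norm formula and operator coefficients {\cite[Theorems 1.4 and 1.5]{STY}}]\label{thm:operator}
Let $s_1,\ldots,s_L$ be $G$-independent semicircles. The adjacency operator $A$ of the Cayley graph of the trace monoid of $G$ satisfies $\norm{A}=\norm{s_1+\cdots+s_L}$. Moreover, for bounded operators $a_1,\ldots,a_L$ on a Hilbert space, the minimal tensor norm satisfies
\[
\norm{\sum_{i=1}^La_i\otimes s_i}\le2\sqrt{\omega(G)}\,\max\left\{\norm{\sum_{i=1}^La_i^*a_i}^{1/2},\norm{\sum_{i=1}^La_ia_i^*}^{1/2}\right\}.
\]
\end{theorem}

Section~\ref{sec:prel} recalls the definitions. The recurrence is established in Section~\ref{sec:rec} and the induction is carried out in Section~\ref{sec:scalar}, which completes the proof of Theorem~\ref{thm:scalar}. Section~\ref{sec:operator} treats Theorem~\ref{thm:operator}, and Section~\ref{sec:further} records two variants of the argument.

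\section{Preliminaries}\label{sec:prel}

\subsection{\texorpdfstring{$G$}{G}-independence}
Let $G$ be a simple graph on $[L]$. We write $i\sim j$ when $i$ and $j$ are adjacent, so that $i\not\sim i$. A sequence of vertices $(i_1,\ldots,i_k)$ is \emph{reduced} if, whenever $i_a=i_b$ with $a<b$, some entry strictly between positions $a$ and $b$ is not adjacent to $i_a$. We say that such an entry \emph{separates} the two positions. Self-adjoint variables $s_1,\ldots,s_L$ are \emph{$G$-independent} if
\begin{itemize}
\item $s_is_j=s_js_i$ whenever $i\sim j$;
\item $\tau(P_1(s_{i_1})\cdots P_k(s_{i_k}))=0$ whenever $k\ge1$, the sequence $(i_1,\ldots,i_k)$ is reduced, and the $P_a$ are polynomials with $\tau(P_a(s_{i_a}))=0$.
\end{itemize}

\subsection{Semicircles and Chebyshev polynomials}
A \emph{semicircle} is a self-adjoint variable $s$ with density $\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. The Chebyshev polynomials of the second kind are given by
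\begin{equation}\label{eq:cheb}
U_0=1,\qquad U_1=x,\qquad xU_n=U_{n+1}+U_{n-1}\quad(n\ge1).
\end{equation}
Since $U_n(2\cos\theta)=\sin((n+1)\theta)/\sin\theta$, we have
\begin{equation}\label{eq:centered}
\tau(U_n(s))=\frac2\pi\int_0^\pi\sin((n+1)\theta)\sin\theta\,d\theta=0\qquad(n\ge1).
\end{equation}

\section{A recurrence for reduced products}\label{sec:rec}

Fix $G$-independent semicircles $s_1,\ldots,s_L$. A \emph{list} is a finite sequence
\[
w=((i_1,n_1),\ldots,(i_k,n_k))
\]
in which $(i_1,\ldots,i_k)$ is reduced and the $n_a$ are positive integers. We put
\begin{gather*}
U_w=U_{n_1}(s_{i_1})\cdots U_{n_k}(s_{i_k}),\qquad |w|=n_1+\cdots+n_k,\\
I(w)=\{i_a:\ i_a\sim i_b\text{ for all }b<a\}.
\end{gather*}
The empty list $e$ is allowed, with $U_e=1$. By \eqref{eq:centered} and the definition of $G$-independence,
\begin{equation}\label{eq:trace}
\tau(U_e)=1,\qquad\tau(U_w)=0\quad(w\ne e).
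\end{equation}

If $i\notin I(w)$, let $w+i$ be obtained by placing $(i,1)$ in front of $w$. If $i\in I(w)$, let $a$ be the first position with $i_a=i$, and let $w\pm i$ be obtained by changing $n_a$ to $n_a\pm1$. A pair $(i,0)$ produced in this way is erased. In all cases $|w\pm i|=|w|\pm1$.

\begin{lemma}\label{lem:rec}
For every list $w$, the set $I(w)$ is a clique with at most $|w|$ vertices. The sequences $w\pm i$ defined above are lists, and
\begin{equation}\label{eq:rec}
s_iU_w=\begin{cases}
U_{w+i}&\text{if }i\notin I(w),\\
U_{w+i}+U_{w-i}&\text{if }i\in I(w).
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Of two vertices in $I(w)$, the one that first appears later is adjacent to the other. Thus $I(w)$ is a clique, and $|I(w)|\le k\le|w|$.

If $i\notin I(w)$, every occurrence of $i$ in $w$ has an entry not adjacent to $i$ on its left. Hence $(i,i_1,\ldots,i_k)$ is reduced, and \eqref{eq:rec} holds because $s_i=U_1(s_i)$.

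If $i\in I(w)$ first appears at position $a$, then $s_i$ commutes with the first $a-1$ factors of $U_w$, and \eqref{eq:rec} is \eqref{eq:cheb} applied to the $a$-th factor. The entry $i_a$ is adjacent to everything on its left, so it separates no two positions. Erasing it therefore leaves a reduced sequence.
\end{proof}

\section{Scalar Khintchine inequality}\label{sec:scalar}

Let $N_n(d)$ be the number of walks from $d$ to $0$ that take $n$ steps $\pm1$ and stay nonnegative, with $N_n(-1)=0$. Then $N_{2p}(0)=C_p$, we have $N_n(d)=0$ for $d>n$, and
\begin{equation}\label{eq:walks}
N_n(d)=N_{n-1}(d+1)+N_{n-1}(d-1)\qquad(n\ge1,\ d\ge0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Put $S=\sum_i\alpha_is_i$ and $\gamma_i=\min\{c(i),p\}$. By homogeneity we may assume that $\sum_i\gamma_i|\alpha_i|^2=1$. Give each list the weight
\[
h(w)=\prod_{a=1}^k\big(\gamma_{i_a}|\alpha_{i_a}|\big)^{n_a}.
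\]
Then $h(w+i)=\gamma_i|\alpha_i|h(w)$ for all $i$, and $h(w)=\gamma_i|\alpha_i|h(w-i)$ for $i\in I(w)$. Hence
\begin{equation}\label{eq:weights}
\sum_{i=1}^L|\alpha_i|h(w+i)=h(w),\qquad
\sum_{i\in I(w)}|\alpha_i|h(w-i)=h(w)\sum_{i\in I(w)}\frac1{\gamma_i}.
\end{equation}

Let $X_n$ be the product of the first $n$ factors of $SS^*SS^*\cdots$. We prove by induction on $n$ that
\begin{equation}\label{eq:claim}
|\tau(X_nU_w)|\le N_n(|w|)\,h(w)\qquad\text{whenever }n+|w|\le2p.
\end{equation}
The case $n=2p$, $w=e$ reads $\tau((SS^*)^p)\le C_p$, which is the theorem.

For $n=0$, \eqref{eq:claim} follows from \eqref{eq:trace}. Let $n\ge1$ and $d=|w|\le 2p-n$. The last factor of $X_n$ is $\sum_i\alpha_is_i$ or $\sum_i\overline{\alpha_i}s_i$. By \eqref{eq:rec}, and then by the induction hypothesis and \eqref{eq:weights},
\begin{align*}
|\tau(X_nU_w)|
&\le\sum_{i=1}^L|\alpha_i|\,|\tau(X_{n-1}U_{w+i})|+\sum_{i\in I(w)}|\alpha_i|\,|\tau(X_{n-1}U_{w-i})|\\
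&\le h(w)\Big(N_{n-1}(d+1)+N_{n-1}(d-1)\sum_{i\in I(w)}\frac1{\gamma_i}\Big).
\end{align*}
If $d>p$, then $d>n$ and $N_{n-1}(d-1)=0$. If $d\le p$, then $I(w)$ is a clique with at most $p$ vertices, so $\gamma_i\ge|I(w)|$ for each $i\in I(w)$, and the last sum is at most $1$. In both cases \eqref{eq:walks} gives \eqref{eq:claim}.
\end{proof}

\section{Trace monoids and operator-valued inequalities}\label{sec:operator}

Nothing in this section is needed for Theorem~\ref{thm:scalar}. We show that Lemma~\ref{lem:rec} also identifies the known Fock model, after which Theorem~\ref{thm:operator} takes a few lines.

The \emph{trace monoid} $\T(G)$ is the set of words over $[L]$, taken modulo swaps of consecutive letters that are adjacent in $G$. Its Cayley graph joins $t$ to $it$ for all $t\in\T(G)$ and $i\in[L]$. A swap does not affect whether a word contains a letter $i$ preceded only by neighbours of $i$. Nor does it affect the class of the word obtained by erasing the first $i$. Consequently, the equation $t=it'$ has a solution exactly when $t$ contains such a letter, and the solution is then unique and is found by erasing that letter. In particular, $\ell_ix_t=x_{it}$ defines an isometry $\ell_i$ of the Hilbert space $\Fock$ with orthonormal basis $(x_t)_{t\in\T(G)}$.

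For a list $w$, write $x_w$ for the basis vector of the word $i_1^{n_1}\cdots i_k^{n_k}$. The preceding remarks give
\begin{equation}\label{eq:fock}
\ell_ix_w=x_{w+i},\qquad
\ell_i^*x_w=\begin{cases}0&\text{if }i\notin I(w),\\ x_{w-i}&\text{if }i\in I(w).\end{cases}
\end{equation}
By the first formula, every basis vector has the form $x_w$.

\begin{proposition}\label{prop:model}
The assignment $s_i\mapsto\hat s_i:=\ell_i+\ell_i^*$ extends to an injective unital $*$-homomorphism from $\mathcal B=C^*(1,s_1,\ldots,s_L)$ to $B(\Fock)$.
\end{proposition}

\begin{proof}
By \eqref{eq:fock}, the operators $\hat s_i$ act on the vectors $x_w$ by the rule \eqref{eq:rec}, and $\langle x_w,x_e\rangle=\tau(U_w)$ by \eqref{eq:trace}. Induction on the degree gives
\[
\langle P(\hat s)x_w,x_e\rangle=\tau(P(s)U_w)
\]
for every noncommutative polynomial $P$. Applying this to $P^*P$ and $w=e$, we see that $P(s)\mapsto P(\hat s)x_e$ extends to an isometry from $L^2(\mathcal B,\tau)$ to $\Fock$. Its range contains every basis vector, by $x_{it}=\hat s_ix_t-\ell_i^*x_t$ and induction on the length. It is therefore a unitary, and it carries left multiplication by $s_i$ to $\hat s_i$. The representation of $\mathcal B$ by left multiplication is injective because $\tau$ is faithful.
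\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:operator}]
Injective $*$-homomorphisms preserve norms and minimal tensor norms, so we may replace $s_i$ by $\hat s_i$. The first assertion follows from $A=\sum_i\hat s_i$.

For the second we follow \cite{HP} and \cite[Section 5]{STY}. The projection $\ell_i\ell_i^*$ fixes $x_w$ if $i\in I(w)$ and annihilates it otherwise, so $\sum_i\ell_i\ell_i^*\le\omega(G)$. Factoring $\sum_ia_i\otimes\ell_i$ as the row $(1\otimes\ell_i)_i$ times the column $(a_i\otimes1)_i$ gives
\[
\Big\|\sum_ia_i\otimes\ell_i\Big\|\le\sqrt{\omega(G)}\,\Big\|\sum_ia_i^*a_i\Big\|^{1/2}.
\]
Replacing $a_i$ by $a_i^*$ and taking adjoints bounds $\|\sum_ia_i\otimes\ell_i^*\|$ by $\sqrt{\omega(G)}\,\|\sum_ia_ia_i^*\|^{1/2}$. Adding the two bounds finishes the proof.
\end{proof}

\section{Further discussions}\label{sec:further}

The semicircle law enters the proof of Theorem~\ref{thm:scalar} only through \eqref{eq:cheb} and \eqref{eq:centered}. The orthonormal polynomials of a symmetric law on $[-1,1]$ satisfy $xP_n=b_{n+1}P_{n+1}+b_nP_{n-1}$ on its support, with $0\le b_n\le1$. (If the support has $m<\infty$ points, put $P_n=0$ and $b_n=0$ for $n\ge m$.) With these polynomials as factors, the terms in \eqref{eq:rec} acquire coefficients in $[0,1]$, and the induction is unchanged. Hence \eqref{eq:main} holds for all $G$-independent self-adjoint contractions with symmetric laws, which need not be identical.

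There is also freedom in the weights. The induction works for any positive numbers $\gamma_i$ with $\sum_{i\in K}1/\gamma_i\le1$ for every clique $K$ of size at most $p$. Letting $p\to\infty$, we obtain
\[
\norm{\sum_{i=1}^L\alpha_is_i}\le2\inf\left\{\Big(\sum_{i=1}^L\gamma_i|\alpha_i|^2\Big)^{1/2}:\ \gamma_i>0,\ \sum_{i\in K}\frac1{\gamma_i}\le1\text{ for every clique }K\right\}.
\]
Take all $\alpha_i=1$. For a complete multipartite graph with parts of sizes $m_1,\ldots,m_r$, the choice $\gamma_i=m_j^{-1/2}\sum_l\sqrt{m_l}$ on the $j$-th part gives the exact norm $2\sum_l\sqrt{m_l}$. The bound does not decide, however, whether the Tur\'an graph remains a maximizer when $\omega(G)$ does not divide $L$. For the $5$-cycle it equals $2\sqrt{10}$, slightly more than the norm $2(\sqrt2+\sqrt3)$ attached to $K_{2,3}$.

\begin{thebibliography}{99}

\bibitem{BKNPW} A.~S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti and R. Wang, \emph{Matrix concentration and equivalent operators on Fock spaces}, arXiv:2610.01982 (2026).

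\bibitem{BS} M. Bo\.zejko and R. Speicher, \emph{Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces}, Math. Ann. \textbf{300} (1994).

\bibitem{CC} M. Caspers and E. Chen, \emph{Strongly convergent matrix models for $q$-Gaussian algebras}, arXiv:2607.15100 (2026).

\bibitem{CKL} M. Caspers, M. Klisse and N.~S. Larsen, \emph{Graph product Khintchine inequalities and Hecke $C^*$-algebras: Haagerup inequalities, (non)simplicity, nuclearity and exactness}, J. Funct. Anal. \textbf{280} (2021).

\bibitem{CM} B. Collins and A. Miyagawa, \emph{Operator-valued Khintchine inequality for $\epsilon$-free semicircles}, arXiv:2503.10558 (2025).

\bibitem{Cz} J. Czajkowski, \emph{Non-uniqueness phase of Bernoulli percolation on reflection groups for some polyhedra in $\mathbb H^3$}, arXiv:1303.5624 (2013).

\bibitem{HP} U. Haagerup and G. Pisier, \emph{Bounded linear operators between $C^*$-algebras}, Duke Math. J. \textbf{71} (1993).

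\bibitem{Khintchine} A. Khintchine, \emph{\"Uber dyadische Br\"uche}, Math. Z. \textbf{18} (1923).

\bibitem{Mlot} W. M{\l}otkowski, \emph{$\Lambda$-free probability}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{7} (2004).

\bibitem{Parraud} F. Parraud, \emph{A Haagerup inequality through the use of orthogonal polynomials}, arXiv:2510.16667 (2025).

\bibitem{STY} P.~O. Santos, R. Tripathi and P. Youssef, \emph{Khintchine inequalities, trace monoids and Tur\'an-type problems}, arXiv:2506.02517 (2025).

\bibitem{SW} R. Speicher and J. Wysocza\'nski, \emph{Mixtures of classical and free independence}, Arch. Math. \textbf{107} (2016).

\end{thebibliography}
\end{document}
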